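# Dropout in linear networks of any depth: global convergence, all local minima, and the excess variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clara, Langer and Schmidt-Hieber analysed gradient descent with dropout in linear regression and asked what happens in a network with a hidden layer. We answer their question and treat every depth.

With one hidden layer, the stochastic dropout iterates converge almost surely to a global minimizer of the marginalized loss. This holds from almost every initialization, for every width and dropout rate.

With more hidden layers, global convergence fails. We find the global minimum and the induced regularizer exactly, and we classify all local minima for generic data. For equal widths and rates, there is one locally optimal predictor of each rank up to an explicit limit, and each of them can trap the algorithm.

At a fixed learning rate α, the predictor has Gaussian fluctuations with variance of exact order α.

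## 1. Setting and previous work

A linear network with $L\ge1$ hidden layers has weights $\theta=(W_1,\dots,W_{L+1})$, where $W_l\in\mathbb R^{d_l\times d_{l-1}}$. Each neuron of hidden layer $l$ is kept with probability $p_l\in(0,1)$. The masks $D_l$ are diagonal with independent entries $\mathrm{Ber}(p_l)/p_l$, of variance $\lambda_l=(1-p_l)/p_l$.

Let $(X,Y)$ be a bounded random batch of data, independent of the masks, and put $\xi=(X,Y,D_1,\dots,D_L)$. Write $|\cdot|$ for the Euclidean or Frobenius norm. With i.i.d. copies $\xi_k$ of $\xi$, dropout training is

$$
\theta_{k+1}=\theta_k-\alpha_k\nabla\ell(\theta_k;\xi_k),\qquad 
\ell(\theta;\xi)=|Y-W_{L+1}D_LW_L\cdots D_1W_1X|^2. \tag{1}
$$

The marginalized loss is $F=\mathbb E\,\ell$. The setting includes full-batch training, where $(X,Y)$ is deterministic. It also includes input dropout, by replacing $X$ with $D_0X$.

Let $\Sigma=\mathbb E\,XX^\top$. The part of $W_1$ acting on $\ker\Sigma$ never moves and never affects the loss, so we assume that $\Sigma$ is invertible. The whitened *predictor* and *target* are

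$$P(\theta)=W_{L+1}\cdots W_1\Sigma^{1/2},\qquad M=\mathbb E[YX^\top]\Sigma^{-1/2}=\sum_i\sigma_iu_iv_i^\top .$$

We assume $M\neq0$ and order its singular values as $\sigma_1\ge\sigma_2\ge\cdots$, padded with zeros.

**Best previous results.**

- In linear regression, Clara, Langer and Schmidt-Hieber [1] showed that a fixed learning rate leaves an excess variance around the marginalized minimizer. Li, Schmidt-Hieber and Wu [2] proved central limit theorems. Section 5 of [1] asks whether, for $L=1$, dropout converges to the marginalized minimizer or incurs additional variance.
- For $L=1$, the global minimizers of $F$ are known [3, 4]. Mianjy, Arora and Vidal [4] excluded spurious local minima for autoencoders with tied weights and a sufficiently small dropout rate. Senen-Cerda and Sanders [5] proved local convergence of the gradient flow of $F$.
- For $L\ge2$, Mianjy and Arora [6] found the convex envelope of the induced regularizer and asked whether it is attained. They found the global minimizer under a gap condition that forces rank one.
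- The stochastic iterates were known to converge to a stationary set when projected onto a compact set [7]. Without dropout, [8] proves convergence of SGD in deep linear networks to the critical set, after adding a norm penalty.

Our convergence results concern (1) itself. They need no projection, added penalty, overparametrization, or small or balanced initialization.

## 2. Results

Everything is governed by a scalar allocation problem. Put $c_l=d_l/\lambda_l$ and $n=\min(\operatorname{rank}M,d_1,\dots,d_L)$. Define

$$
\Delta=\Big\{x\in[0,\infty)^{n\times L}:\sum_ix_{il}\le c_l\ \ \forall l\Big\},\qquad
g_i(x)=\prod_{l=1}^L\frac{x_{il}}{1+x_{il}},
$$

$$
G(x)=\sum_{i}\sigma_i^2g_i(x),\qquad P_x=\sum_i\sigma_ig_i(x)\,u_iv_i^\top .
$$

Call $x$ *ordered* if each column is nonincreasing. The *induced regularizer* $\Theta(P)$ is the infimum of $F(\theta)-\mathbb E|Y-W_{L+1}\cdots W_1X|^2$ over networks with predictor $P$.

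**Theorem 1 (exact solution).** For all depths, widths, rates and targets:

(a) $\min F=F(0)-\max_\Delta G$. For each ordered maximizer $x$, the minimum is attained with predictor $P_x$.

(b) If $P$ has nonzero singular values $s_1,\dots,s_m$, with $1\le m\le\min_l d_l$, then

$$\Theta(P)=\min\Big\{\sum_{i=1}^m s_i^2\Big[\prod_{l=1}^L\Big(1+\frac1{x_{il}}\Big)-1\Big]:\ x_{il}>0,\ \sum_ix_{il}=c_l\Big\}.$$

Expanding the product and applying Hölder's inequality gives

$$\Theta(P)\ge\sum_{\emptyset\ne I\subset\{1,\dots,L\}}\|P\|_{2/(|I|+1)}^2\prod_{l\in I}c_l^{-1},$$

where $\|\cdot\|_q$ is the Schatten quasi-norm. The convex envelope of [6] is the same sum with the nuclear norm in every term. So the envelope is never attained when $L\ge2$ and $\operatorname{rank}P\ge2$.

Some statements need a genericity condition. Call $x\in\Delta$ *$r$-stationary* if its first $r\ge1$ rows are positive, its other rows vanish, its column sums are $c_l$, and for some $\mu_l>0$

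$$\sigma_i^2g_i(x)=\mu_l\,x_{il}(1+x_{il})\qquad(i\le r,\ l\le L). \tag{2}$$

This says that $x$ is a critical point of $G$ on its face of $\Delta$. Call $M$ *regular* if $\sigma_1>\dots>\sigma_n>\sigma_{n+1}$ and every $r$-stationary $x$ satisfies:

- **(R1)** The Hessian of $G$ on that face is nonsingular.
- **(R2)** $\lambda_l\sum_{i\in I}x_{il}\notin\mathbb Z$ for every $l$ and every nonempty $I\subsetneq\{1,\dots,r\}$.
- **(R3)** If $L=1$, then $\mu_1\ne\sigma_{r+1}^2$.

For each rank of $M$, almost every choice of nonzero singular values is regular (Lemma 6).

A *second-order point* is a critical point of $F$ with positive semidefinite Hessian. All other critical points are *strict saddles*.

**Theorem 2 (landscape).**

(a) Let $L=1$. For every $M$, width and rate, every second-order point is a global minimizer.

(b) Let $L\ge2$ and let $M$ be regular. The local minimizers of $F$ are exactly the second-order points with $P\ne0$. Their predictors are exactly the matrices $P_x$ with $x$ an ordered local maximizer of $G$. There are finitely many of these.

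(c) Suppose also that all $c_l$ equal $c$. There are thresholds $0=\hat c_1<\hat c_2<\dots<\hat c_n$, given in (9), with the following property. There is exactly one locally optimal predictor of rank $r$ if $c>\hat c_r$, and none otherwise. Every local minimizer satisfies

$$\operatorname{rank}P<1+\frac{2c}{L-1}.$$

As $c\to\infty$, the predictor of rank $r$ tends to $\sum_{i\le r}\sigma_iu_iv_i^\top$. So for large $c$ there are $n$ locally optimal predictors, and $n-1$ of them are not globally optimal.

Without dropout, deep linear networks have no spurious local minima [9]. By (c), an arbitrarily small dropout rate creates them, and increasing the width does not remove them.

**Theorem 3 (convergence of dropout).** Fix $R>0$ and $1-\frac1{2L+2}<\gamma\le1$. There is $a_0>0$ such that the following holds for $\alpha_k=a(k+1)^{-\gamma}$, $0<a\le a_0$ and $|\theta_0|\le R$.

(a) Almost surely, $\theta_k$ converges to a critical point $\theta_\infty$ of $F$. For Lebesgue-almost every $\theta_0$, the limit is almost surely a second-order point.

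(b) **If $L=1$, then for almost every $\theta_0$ the limit is almost surely a global minimizer.**

(c) Let $L\ge2$ and let $M$ be regular. For almost every $\theta_0$, almost surely the limit is a local minimizer or has $P(\theta_\infty)=0$. For each $\theta_0$ with $F(\theta_0)<F(0)$, the latter event has probability $O(a^2)$.

(d) In the setting of (c), every local minimizer $\theta^*$ has a neighbourhood such that, from each $\theta_0$ in it, $P(\theta_\infty)=P(\theta^*)$ with probability $1-O(a^2)$.

**Theorem 4 (fixed learning rate).** Let $M$ be regular, and suppose that the gradient flow of $F$ from $\theta_0$ converges to a local minimizer $\theta^*$. This holds for almost every $\theta_0$ if $L=1$, and for almost every $\theta_0$ with $F(\theta_0)<F(0)$ if $L\ge2$.

Run (1) with constant step $\alpha$. Let $\alpha\to0$ with $\alpha^{-1}\log(1/\alpha)\ll k\ll\alpha^{-3/2}$. Then

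$$\frac{P(\theta_k)-P(\theta^*)}{\sqrt\alpha}\ \Rightarrow\ \mathcal N(0,\Gamma),\qquad \Gamma=\int_0^\infty Je^{-tH}\,\Omega\, e^{-tH}J^\top dt,$$

where $J=dP(\theta^*)$, $H=\nabla^2F(\theta^*)$ and $\Omega=\operatorname{Cov}\nabla\ell(\theta^*;\xi)$. If some hidden layer has at least two neurons, then $\Gamma\neq0$, even in full-batch training.

Theorems 3(b) and 4 answer the question of [1]. Dropout does find the marginalized minimizer, and a fixed learning rate does leave additional variance.

## 3. Proof of Theorem 1

In Sections 3 and 4 and in Lemma 7, we replace $W_1$ by $W_1\Sigma^{1/2}$, so that $\Sigma=I$. *Rescaling* a hidden neuron multiplies its incoming weights by $t>0$ and its outgoing weights by $1/t$. This preserves $\ell$, $P$, local minimality and second-order points.

**Second moments.** Start from $A_0=0$, $\tilde A_0=I$ and $\tilde B_{L+1}=I$. Define

$$A_l=W_l\tilde A_{l-1}W_l^\top,\qquad B_{l-1}=W_l^\top\tilde B_lW_l\qquad(1\le l\le L+1),$$

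where, in hidden layers, $\tilde A_l=A_l+\lambda_l\operatorname{Diag}A_l$ and $\tilde B_l=B_l+\lambda_l\operatorname{Diag}B_l$. Since $\mathbb E[D_lAD_l]=A+\lambda_l\operatorname{Diag}A$, we have

$$F=F(0)-2\langle M,P\rangle+Q,\qquad Q=\operatorname{tr}A_{L+1}=\operatorname{tr}(\tilde A_lB_l)=\operatorname{tr}(A_l\tilde B_l). \tag{3}$$

Jensen's inequality gives $|P|^2\le Q$. Also $(A_{l+1})_{jj}\ge\lambda_l(W_{l+1})_{ji}^2(A_l)_{ii}$. Hence, for each path from input to output,

$$Q\ge\lambda_1\cdots\lambda_L\,(\text{product of the weights on the path})^2. \tag{4}$$

**Lower bound.** Rescale so that every $\lambda_l(A_l)_{ii}$ is 0 or 1. A neuron with $(A_l)_{ii}=0$ always outputs zero, so we may set its outgoing weights to zero. Then

$$A_{l+1}=W_{l+1}(A_l+I)W_{l+1}^\top,\qquad \operatorname{tr}A_l\le c_l .$$

These are the equations of a chain of relays with additive white noise and power budgets $c_l$. Rong and Hua [10] studied such chains by majorization, and we use the same tool.

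Write $W_l(A_{l-1}+I)^{1/2}=A_l^{1/2}O_l$ with $O_l$ a contraction. Put $T_l=(A_l+I)^{-1/2}A_l^{1/2}$. Then

$$P=A_{L+1}^{1/2}O_{L+1}T_LO_L\cdots T_1O_1 .$$

Let $x_{il}(\theta)$ be the eigenvalues of $A_l$ and $y_i^2$ those of $A_{L+1}$, in decreasing order and padded with zeros. Horn's inequality for singular values of products [11] gives

$$\prod_{i\le j}s_i(P)\le\prod_{i\le j}y_i\sqrt{g_i(x(\theta))}\quad\text{for all }j,\qquad\text{with}\quad \sum_i y_i^2=Q. \tag{5}$$

Weak log-majorization implies weak majorization. With von Neumann's trace inequality, this gives $\langle M,P\rangle\le\sum_i\sigma_iy_i\sqrt{g_i}$. Completing the square in (3) yields

$$F(\theta)\ge F(0)-G(x(\theta)). \tag{6}$$

Only the first $n$ rows of $x(\theta)$ matter here, and they form a point of $\Delta$.

**Networks attaining the bound.** Take $r\le\min_ld_l$, an array $x\in(0,\infty)^{r\times L}$ with column sums $c_l$, and numbers $s_i>0$. Take orthonormal families $(e_{l,i})_{i\le r}$ in $\mathbb R^{d_l}$. Set $x_{i0}=0$, $x_{i,L+1}=s_i^2/g_i(x)$ and

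$$W_l=\sum_{i\le r}\Big(\frac{x_{il}}{1+x_{i,l-1}}\Big)^{1/2}e_{l,i}\,e_{l-1,i}^\top . \tag{7}$$

Call the families *admissible* if, in each hidden layer, $\sum_ix_{il}e_{l,i}e_{l,i}^\top$ has all diagonal entries equal to $1/\lambda_l$. Admissible families exist, because every symmetric matrix is orthogonally similar to one with constant diagonal. For them, induction gives

$$A_l=\sum_ix_{il}e_{l,i}e_{l,i}^\top,\qquad P=\sum_is_ie_{L+1,i}e_{0,i}^\top,\qquad Q=\sum_is_i^2/g_i .$$

If moreover $s_i=\sigma_ig_i$, $e_{0,i}=v_i$ and $e_{L+1,i}=u_i$, we call (7) a *canonical network* for $x$. It has $P=P_x$ and $F=F(0)-G(x)$.

**Part (a).** An ordered local maximizer of $G$ has a positive first row. Its column sums are therefore $c_l$. Any row with $g_i=0$ vanishes, since its mass could otherwise be moved to the first row. So an ordered local maximizer is $r$-stationary for some $r$ and has a canonical network.

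By the rearrangement inequality, $G$ has an ordered global maximizer. Now (6) proves (a).

**Part (b).** By (3), $\Theta(P)=\inf Q-|P|^2$. For $a\in\mathbb R^m$, put

$$\Xi(a)=\min_x\sum_{i\le m}e^{2a_i}/g_i(x),$$

where $x$ ranges over positive arrays with column sums at most $c_l$. The minimum is attained with column sums equal to $c_l$.

Each summand is the exponential of a convex function of $(a,x)$. So $\Xi$ is convex, symmetric and increasing, and hence monotone under weak majorization [11]. By (5),

$$\Xi(\log s)\le\Xi\big(\log (y\sqrt g)\big)\le\sum_{i\le m} y_i^2\le Q .$$

The networks (7) attain $\Xi(\log s)$. ∎

## 4. Proof of Theorem 2

Write $W_{>l}$, $W_{<l}$ and $W_{\le l}$ for the partial products of the layers. By (3), a critical point satisfies

$$\tilde B_lW_l\tilde A_{l-1}=W_{>l}^\top MW_{<l}^\top. \tag{8}$$

Put $K_l=W_{\le l}M^\top W_{>l}$ for $0\le l\le L+1$. At every $\theta$,

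$$K_lW_l=W_lK_{l-1},\qquad K_0M^\top=M^\top K_{L+1}.$$

Multiplying the transpose of (8) by $W_l$ on either side shows that, at a critical point,

$$K_l=A_l\tilde B_l\quad(l\ge1),\qquad K_l=\tilde A_lB_l\quad(l\le L).$$

In particular, $Q=\langle M,P\rangle$ at every critical point.

**Proposition 5.** A second-order point with $P\ne0$ is, after rescaling, a canonical network for an ordered $r$-stationary $x$ and some singular value decomposition of $M$.

*Proof. Step 1: equalization.* This step adapts the rotation argument of [4]. Fix a hidden layer and drop its index. Suppose $A_{ii}B_{ii}<A_{jj}B_{jj}$. After rescaling, $a=A_{jj}-A_{ii}$ and $b=B_{jj}-B_{ii}$ are both positive.

Rotate the layer by angle $t$ in the $(i,j)$ plane. This preserves $P$ and $\operatorname{tr}(AB)$. So, for some $a'$ and $b'$,

$$F=\text{const}+\tfrac\lambda2(a\cos2t+a'\sin2t)(b\cos2t+b'\sin2t).$$

Criticality gives $ab'+a'b=0$, and hence $a'b'\le0$. The second derivative is then $4\lambda(a'b'-ab)<0$, a contradiction.

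Thus $A_{ii}B_{ii}$ is constant within each layer. It is positive, since otherwise $Q=0$. Rescale so that $\lambda_l\operatorname{Diag}A_l=I$ and $\lambda_l\operatorname{Diag}B_l=\mu_lI$. The identity $A_l\tilde B_l=\tilde A_lB_l$ now gives

$$B_l=\mu_lA_l,\qquad K_l=\mu_lA_l(A_l+I)\qquad(1\le l\le L).$$

Also $K_0=B_0$ and $K_{L+1}=A_{L+1}$. So every $K_l$ is symmetric and positive semidefinite.

*Step 2: diagonalization.* Each of the maps $W_1,\dots,W_{L+1},M^\top$ sends the $\kappa$-eigenspace of one $K_l$ into the $\kappa$-eigenspace of the next. For $\kappa>0$, going once around this cycle multiplies by $\kappa$. So the restricted maps are bijections.

On the $\kappa$-eigenspace, $A_l$ is the scalar $x_l$ determined by $\mu_lx_l(1+x_l)=\kappa$, and $A_{L+1}$ is $x_{L+1}=\kappa$. Since $A_l=W_l(A_{l-1}+I)W_l^\top$, the map $W_l$ acts there as $\sqrt{x_l/(1+x_{l-1})}$ times an isometry. On the eigenspace with $\kappa=0$, it vanishes.

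Transport an orthonormal eigenbasis of $K_0$ through these isometries. This gives the form (7), with admissible families and with $x_{i,L+1}=\kappa_i$, the positive eigenvalues of $K_0$. Thus $s_i^2=\kappa_ig_i$.

On each eigenspace, $M^\top$ is $\kappa/s$ times the inverse of the composed isometry. Hence $(e_{L+1,i},e_{0,i})$ is a singular pair of $M$, with singular value $\sigma=\kappa_i/s_i$. It follows that $s_i=\sigma g_i$ and $\kappa_i=\sigma^2g_i$, which is (2).

*Step 3: ordering.* Complete these pairs to a singular value decomposition of $M$, and put $s_i=0$ for the added pairs. Rotate the input and the output by angle $t$ in the planes of pairs $i$ and $j$. This preserves $Q$ and changes $F$ by

$$2(\sigma_i-\sigma_j)(s_i-s_j)\sin^2t .$$

So $s$ and $\sigma$ can be ordered simultaneously. Both $s_i$ and $x_{il}$ are strictly increasing functions of $\kappa_i$, so $x$ is ordered. ∎

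**Proof of Theorem 2(a).** First consider a critical point with $P=0$. Then $Q=0$, so each neuron has zero incoming or zero outgoing weights. By symmetry, suppose that one has outgoing vector 0 and incoming vector $v$. Replace these by $\varepsilon tu_1$ and $v+tv_1$. The coefficient of $t^2$ in $F$ is

$$-2\varepsilon\sigma_1+(1+\lambda_1)\varepsilon^2|v|^2,$$

which is negative for small $\varepsilon>0$. So the point is a strict saddle.

Proposition 5 therefore applies to every second-order point. If $r<n$, take a unit vector $z\in\ker A_1$. Add $t\,zv_{r+1}^\top$ to $W_1$ and $t\sqrt{\mu_1}\,u_{r+1}z^\top$ to $W_2$. Then $A_1$ gains $t^2zz^\top$ and $B_1$ gains $\mu_1t^2zz^\top$. So $F$ changes by

$$2t^2(\mu_1-\sqrt{\mu_1}\,\sigma_{r+1})+O(t^4).$$

Hence $\sigma_{r+1}^2\le\mu_1$. Together with (2), this is the Karush–Kuhn–Tucker condition for maximizing $G$ on $\Delta$. For $L=1$ the function $G$ is concave, so $x$ is a global maximizer. Theorem 1(a) finishes the proof. ∎

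**Lemma 6.**

(i) Almost every choice of nonzero singular values is regular.

(ii) Let $M$ be regular, and let $A=A_l$ be a hidden-layer matrix of a canonical network for an $r$-stationary $x$. The only diagonal matrices commuting with $A$ are scalars. The map $O\mapsto\operatorname{diag}(OAO^\top)$, from the orthogonal group to the vectors with sum $c_l$, is a submersion at $I$.

*Proof.* (i) Fix $r$. For $\kappa\in(0,\infty)^r$, the equations

$$\mu_lx_{il}(1+x_{il})=\kappa_i,\qquad\sum_ix_{il}=c_l$$

have a unique positive solution $(x(\kappa),\mu(\kappa))$. Their linearization in $(x,\mu)$ is nonsingular, so the solution is smooth.

Put $\Psi_i(\kappa)=\kappa_i/g_i(x(\kappa))$. The $r$-stationary points are the $x(\kappa)$ with $\Psi(\kappa)=(\sigma_1^2,\dots,\sigma_r^2)$.

If (R1) fails, the linearization of (2) has a solution with $\delta x\neq0$ and zero column sums. The corresponding $\delta\kappa$ is nonzero and lies in the kernel of $d\Psi$. By Sard's theorem, this happens only for a null set of $\sigma$.

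For a proper subset $I$ and $j\in I$, the sum $\sum_{i\in I}x_{il}(\kappa)$ is strictly increasing in $\kappa_j$. So (R2) fails only on a null set of $\kappa$, whose image under $\Psi$ is null.

For $L=1$, strict concavity shows that $\sigma_1,\dots,\sigma_r$ determine $\mu_1>0$. So (R3) holds almost everywhere.

(ii) If a nonscalar diagonal matrix commutes with $A$, so does a coordinate projection $\Pi$ of some rank $0<m<d_l$. Then $m/\lambda_l=\operatorname{tr}(\Pi A)$ is the sum of a nonempty proper subfamily of the $x_{il}$. This contradicts (R2).

The derivative of the map sends a skew matrix $S$ to $\operatorname{diag}(SA-AS)$. A diagonal matrix $N$ is orthogonal to its image exactly when $AN=NA$. ∎

**Proof of Theorem 2(b).** We first show that a critical point $\theta$ with $P=0$ is not a local minimizer. It has $Q=0$, so by (4) every path contains a zero weight.

Let $\mathcal R$ be the set of neurons reachable from the input through nonzero weights, including the input neurons. Replace the zero weights on the edges $e$ leaving $\mathcal R$ by $tz_e$, and the other weights by nearby values $\theta'$. Every path leaves $\mathcal R$, so

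$$Q=O(t^2),\qquad\langle M,P\rangle=t\,\psi(\theta',z)+O(t^2).$$

Any input and output are joined by a path that leaves $\mathcal R$ exactly once, and distinct paths give distinct monomials. So the polynomial $\psi$ is nonzero. Hence $F<F(0)=F(\theta)$ at points arbitrarily near $\theta$.

Now take a second-order point with $P\ne0$, and let $x$ be given by Proposition 5. By Lemma 6(ii), every smooth curve through $x$ in its face lifts to a smooth curve of canonical networks. Along the lift, $F=F(0)-G$. So the Hessian of $G$ on the face is negative semidefinite, and by (R1) it is negative definite.

Since $L\ge2$, we have $\partial G/\partial x_{il}=0<\mu_l$ for $i>r$. Thus the second-order sufficient conditions hold, and $x$ is a local maximizer of $G$ on $\Delta$.

Conversely, let $\theta$ be canonical for an ordered local maximizer $x$. The map $\theta'\mapsto x(\theta')$ is continuous at $\theta$, so (6) shows that $\theta$ is a local minimizer.

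Finally, the $r$-stationary points are isolated by (R1), and they form a semialgebraic set. So there are finitely many. ∎

**Proof of Theorem 2(c).** The uniqueness of $x(\kappa)$ shows that all columns of a stationary point coincide. The function $\log\frac x{1+x}$ is concave, so averaging the columns does not decrease $G$.

By the proof of (b), it therefore suffices to count the ordered critical points with negative definite Hessian of

$$\sum_{i\le r}\sigma_i^2\varphi(x_i)\quad\text{on}\quad\sum_ix_i=c,\qquad \varphi(x)=\Big(\frac x{1+x}\Big)^L .$$

Put $h=\log\varphi'$ and $\bar x=(L-1)/2$. Then

$$h'(x)=\frac{2(\bar x-x)}{x(1+x)} .$$

At a critical point, the Hessian is a positive multiple of $\sum_ih'(x_i)\delta_i^2$, restricted to $\sum_i\delta_i=0$. Negativity forces $x_1,\dots,x_{r-1}>\bar x$. This proves the rank bound.

Write $t=x_r$. For $i<r$, the coordinate $x_i$ is the unique root $y_i(t)>\bar x$ of $\sigma_i^2\varphi'(y)=\sigma_r^2\varphi'(t)$. Define

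$$S_r(t)=t+\sum_{i<r}y_i(t),\qquad \hat c_r=\inf_{t>0}S_r(t). \tag{9}$$

Maximizing the quadratic form over $\delta_1,\dots,\delta_{r-1}$ shows that it is negative definite exactly when

$$S_r'(t)=1+h'(t)\sum_{i<r}\frac1{h'(y_i)}>0 .$$

So we must count the solutions of $S_r(t)=c$ with $S_r'(t)>0$. The inequality holds for all $t\ge\bar x$.

We claim that each $y=y_i$ is strictly convex on $(0,\bar x)$. With $q=1/h'$,

$$y''=\frac{q(y)\,[q'(y)-q'(t)]}{q(t)^2},\qquad q'(x)=-\frac12+\frac{\bar x(1+\bar x)}{2(x-\bar x)^2}.$$

For $0<z<\bar x$ we have $|h'(\bar x+z)|<|h'(\bar x-z)|$. Together with $h(y)<h(t)$, this gives $y-\bar x>\bar x-t$. Thus $q'(y)<q'(t)$. Since $q(y)<0$, the claim follows.

Hence $\{S_r'>0\}$ is a half-line, on which $S_r$ increases from $\hat c_r$ to infinity. This gives the count.

The thresholds increase strictly, because $S_{r+1}$ attains its infimum and $S_{r+1}(t)=t+S_r(t')$ for a suitable $t'$. As $c\to\infty$, every $x_i$ with $i\le r$ tends to infinity, so $g_i\to1$. ∎

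## 5. Proof of Theorem 3

For a hidden neuron $v$, let $b_v$ be the squared norm of its incoming weights minus that of its outgoing weights. Rescaling invariance gives the familiar identity $\langle\nabla b_v,\nabla\ell\rangle=0$; see [12].

*Any set on which $F$ and all the $b_v$ are bounded is bounded.* Indeed, a bound on $F$ bounds $Q$. By (4), it then bounds every path product. If all $b_v$ are bounded, a very large weight extends forwards and backwards to a path of very large weights, which is impossible.

Write $\zeta_k=\nabla\ell(\theta_k;\xi_k)-\nabla F(\theta_k)$ and $t_k=\sum_{j<k}\alpha_j$.

**Step 1: boundedness.** Homogeneity and boundedness of the data give

$$\langle\theta,\nabla\ell\rangle\ge(L+1)(\ell-|Y|^2),\qquad|\nabla\ell|^2\le C|\theta|^{2L}\ell .$$

Therefore

$$|\theta_{k+1}|^2\le|\theta_k|^2+C\alpha_k-\alpha_k\ell(\theta_k;\xi_k)\big(2(L+1)-C\alpha_k|\theta_k|^{2L}\big).$$

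Our choice of $\gamma$ makes $\sup_k\alpha_k(1+t_k)^L=O(a)$. For small $a$, induction gives the deterministic bound $|\theta_k|^2\le R^2+Ct_k$.

The Hessian of $F$ has degree $2L$. Taylor's formula now gives

$$\mathbb E[F(\theta_{k+1})\mid\theta_k]\le\big(1+C\alpha_k^2(1+t_k)^{2L}\big)F(\theta_k).$$

The series $\sum_k\alpha_k^2(1+t_k)^{2L}$ converges, again by the choice of $\gamma$. By supermartingale convergence, $F(\theta_k)$ has an almost sure finite limit $F_\infty$, and its expectation is bounded.

It follows that $\sum_k\alpha_k^2|\nabla\ell(\theta_k;\xi_k)|^2<\infty$ almost surely. Since

$$|b_v(\theta_{k+1})-b_v(\theta_k)|\le\alpha_k^2|\nabla\ell(\theta_k;\xi_k)|^2,$$

every $b_v(\theta_k)$ is bounded. Hence $\theta_k$ is almost surely bounded.

**Step 2: convergence.** We use a Łojasiewicz argument in the style of Tadić [13]. For $0<\beta<\gamma-\frac12$, the martingale $\sum_j j^\beta\alpha_j\zeta_j$ has almost surely summable conditional variances, so it converges. Abel summation gives $\sum_{j\ge k}\alpha_j\zeta_j=O(k^{-\beta})$.

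Put $z_k=\theta_k-\sum_{j\ge k}\alpha_j\zeta_j$ and $n_k=|\nabla F(z_k)|$. Then $z_{k+1}=z_k-\alpha_k\nabla F(\theta_k)$. For large $k$, with a random constant $C$,

$$F(z_{k+1})\le F(z_k)-\tfrac12\alpha_kn_k^2+C\alpha_kk^{-2\beta}.$$

Set $\varepsilon_k=2C\sum_{j\ge k}\alpha_jj^{-2\beta}$ and $E_k=F(z_k)-F_\infty+\varepsilon_k$. Eventually $E_k$ decreases strictly to zero, with $E_k-E_{k+1}\ge\alpha_kn_k^2/2$.

The Łojasiewicz inequality says that $|F-F_\infty|^\vartheta\le C|\nabla F|$ near the compact cluster set, for all $\vartheta<1$ close to 1. Hence $E_k^\vartheta\le C(n_k+\varepsilon_k^\vartheta)$. By concavity,

$$C\big(E_k^{1-\vartheta}-E_{k+1}^{1-\vartheta}\big)\ge\frac{\alpha_kn_k^2}{n_k+\varepsilon_k^\vartheta}\ge\alpha_k(n_k-\varepsilon_k^\vartheta).$$

Since $\gamma>3/4$, we can choose $\beta$ and $\vartheta$ so that $\sum\alpha_k\varepsilon_k^\vartheta$ and $\sum\alpha_kk^{-\beta}$ both converge. Then $\sum\alpha_kn_k<\infty$, so $z_k$ and $\theta_k$ converge. The limit is critical because $\sum\alpha_k=\infty$.

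**Step 3: strict saddles are avoided.** Dropout noise need not excite the unstable directions, so we argue with the noise sequence fixed. Qiu, Ma, Milzarek and Zhang [14] prove a general result of this kind for globally invertible update maps. Ours need not be invertible, so we give a direct proof.

The function $\ell(\cdot;\xi)$ is a polynomial with bounded random coefficients. So, almost surely, the series $\sum_k\alpha_k(\ell(\cdot;\xi_k)-F)$ converges coefficientwise. Fix a noise sequence with this property.

Cut the indices into consecutive blocks whose step sizes have sums tending to 1. Let $\Phi_j$ be the composition of the updates in block $j$. Apply summation by parts and Gronwall's inequality to the iterate and to its derivative in the starting point. They show that $\Phi_j$ converges, locally in $C^1$, to the time-one map of the gradient flow of $F$.

Let $\theta^\circ$ be a strict saddle with Hessian $H$. Split vectors as $\delta=\delta_u+\delta_c$, where $\delta_u$ lies in the negative eigenspace of $H$ and $\delta_c$ is orthogonal to it. For some $\eta>0$, the matrix $e^{-H}$ expands $\delta_u$ by at least $1+5\eta$, and it does not expand $\delta_c$.

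There is an open ball $\mathcal B$ about $\theta^\circ$, independent of the noise, on which $\|d\Phi_j-e^{-H}\|_{\rm op}\le\eta$ for all large $j$. Suppose that two points of $\mathcal B$ differ by $\delta\ne0$ with $|\delta_u|\ge|\delta_c|$. Their images differ by $\delta'$, where

$$|\delta'_u|\ge(1+3\eta)|\delta_u|,\qquad|\delta_c'|\le(1+2\eta)|\delta_u| .$$

So the two points cannot both stay in $\mathcal B$ forever. The points that stay in $\mathcal B$ from block $j$ onwards thus lie on a Lipschitz graph of positive codimension. They form a null set.

Each update map is polynomial, and for small $a$ its Jacobian is invertible at the origin. It is therefore a local diffeomorphism outside a null set, and preimages of null sets are null.

Countably many balls $\mathcal B$ cover all strict saddles. So the initial points whose iterates converge to a strict saddle form a null set. Fubini's theorem proves (a). Theorem 2 then gives (b) and the first claim of (c).

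**Step 4: confinement.** For constants $\beta_v$, put

$$V=F+\sum_v(b_v-\beta_v)^2 .$$

Its sublevel sets are compact, and $\langle\nabla V,\nabla F\rangle=|\nabla F|^2$. Let $w>V(\theta_0)$, and let $U$ be the component of $\{V<w\}$ containing $\theta_0$. While $\theta_k\in U$, the steps have length $O(a)$ and

$$V(\theta_{k+1})\le V(\theta_k)-\alpha_k\langle\nabla V(\theta_k),\zeta_k\rangle+C\alpha_k^2 .$$

Leaving $U$ requires $V$ to reach $w-O(a)$. By Doob's inequality, this has probability $O(a^2)$.

For (c), take $\beta_v=b_v(\theta_0)$ and $F(\theta_0)<w<F(0)$. Critical points with $P=0$ have $F=F(0)$, so they lie outside $\overline U$.

For (d), put $F^*=F(\theta^*)$, and let $Z$ be the closed set of second-order points with predictor $P(\theta^*)$. By Theorem 2(b), $Z$ has an open neighbourhood $\mathcal O$ on which $F\ge F^*$, with equality exactly on $Z$.

Take $\beta_v=b_v(\theta^*)$, and let $U_\varepsilon$ be the component of $\{V<F^*+\varepsilon\}$ containing $\theta^*$. As $\varepsilon\downarrow0$, the sets $\overline{U_\varepsilon}$ decrease to a compact connected set $K$ on which $F\le F^*$. The set $K\cap Z=K\cap\mathcal O$ is nonempty, open and closed in $K$. So $K\subset Z$, and $\overline{U_\varepsilon}\subset\mathcal O$ for small $\varepsilon$.

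A polynomial has finitely many critical values. So, for small $\varepsilon$, every critical point in $\overline{U_\varepsilon}$ lies in $Z$. Confinement to $U_\varepsilon$ proves (d). ∎

## 6. Proof of Theorem 4

Define $Z$ and $F^*$ as in Step 4.

**Lemma 7.** Let $M$ be regular and let $\theta^*$ be a local minimizer. Near $\theta^*$,

$$\operatorname{dist}(\theta,Z)\le C|\nabla F(\theta)| .$$

*Proof.* We repeat the proof of Proposition 5 with error terms. Let $x^*$ be the $r$-stationary point belonging to $\theta^*$. Write $\approx$ for equality up to $O(|\nabla F(\theta)|)$, and let $o(1)$ refer to $\theta\to\theta^*$. Rescaling so that $\lambda_l\operatorname{Diag}A_l=I$ changes gradients and distances by bounded factors, so we assume this normalization.

Put $N_l=\lambda_l\operatorname{Diag}B_l$. From $A_l\tilde B_l\approx K_l\approx\tilde A_lB_l$ we get $B_l\approx A_lN_l$. Since $B_l$ is symmetric, $A_lN_l\approx N_lA_l$. Lemma 6(ii) then gives $N_l\approx\mu_lI$ for some scalar $\mu_l$. Hence

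$$K_0\approx B_0,\qquad K_l\approx\mu_lA_l(A_l+I),\qquad K_{L+1}\approx A_{L+1}.$$

The right-hand sides are symmetric. Each has $r$ simple eigenvalues near $\kappa_1^*>\dots>\kappa_r^*>0$, and its other eigenvalues are $o(1)$. The $\kappa_i^*$ are distinct because the $\sigma_i$ are.

In orthonormal eigenbases $(e_{l,i})$ of these matrices, the intertwining relations give

$$W_l\approx\operatorname{diag}(w_{1l},\dots,w_{rl})\oplus W_l',\qquad M\approx\operatorname{diag}(m_1,\dots,m_r)\oplus M' .$$

Here $W_l'=o(1)$ and $\|M'\|_{\rm op}=\sigma_{r+1}+o(1)$. Since $\sigma_1,\dots,\sigma_r$ are simple, we have $m_i\approx\sigma_i$, $e_{0,i}\approx v_i$ and $e_{L+1,i}\approx u_i$ for $i\le r$.

With $\mu_{L+1}=1$, the last block of (8) gives

$$\mu_l\|W_l'\|_{\rm op}\le(\sigma_{r+1}+o(1))\prod_{j\ne l}\|W_j'\|_{\rm op}+O(|\nabla F|).$$

For $L\ge2$, this forces $W_l'\approx0$. For $L=1$, either $r=d_1$ and these blocks are empty, or $\sigma_{r+1}^2<\mu_1^*$ by (R3) and the proof of Theorem 2(a). Again $W_l'\approx0$.

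Let $x_{il}$, for $i\le r$, be the top eigenvalues of $A_l$. The recursion for $A_l$ gives

$$w_{il}^2\approx x_{il}/(1+x_{i,l-1}),\qquad\sum_{i\le r}x_{il}\approx c_l .$$

The $(i,i)$ entry of every $K_l$ is $\approx\sigma_i\sqrt{g_ix_{i,L+1}}$. Therefore

$$x_{i,L+1}\approx\sigma_i^2g_i\approx\mu_lx_{il}(1+x_{il}).$$

By (R1) and the inverse function theorem, $x\approx x^*$. By Lemma 6(ii), rotations $\approx I$ make the hidden families admissible for $x^*$. So $\theta$ is $\approx$ a canonical network for $x^*$, which lies in $Z$. ∎

Since $Z$ consists of local minimizers, Lemma 7 implies that near $\theta^*$

$$F-F^*\asymp\operatorname{dist}(\cdot,Z)^2\asymp|\nabla F|^2 . \tag{10}$$

Since $P$ is constant on $Z$, it also implies $\ker H\subset\ker J$. Thus $Je^{-tH}$ decays exponentially, and $\Gamma$ is finite.

**The gradient flow.** The function $V$ is nonincreasing along the flow, so every trajectory is bounded. By Łojasiewicz's theorem, it converges. Step 3, applied to the time-one map, shows that the limit is a second-order point for almost every $\theta_0$. Theorem 2 now gives the claim about $\theta_0$ in Theorem 4.

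**Localization.** Take $\rho$ so small that (10) holds within distance $2\rho$ of $\theta^*$, and take $\delta<\rho/2$. Choose a time $T$ at which the flow is within $\delta/2$ of $\theta^*$. Put $j_0=\lceil T/\alpha\rceil$. By Doob's and Gronwall's inequalities, $|\theta_{j_0}-\theta^*|\le\delta$ with probability tending to one.

On that event, let $\tau$ be the first $j\ge j_0$ with $|\theta_j-\theta^*|>\rho$. Off it, put $\tau=j_0$. Set

$$f_j=\mathbb E\big[(F(\theta_j)-F^*)\mathbf 1_{\tau>j}\big].$$

By (10), $f_{j+1}\le(1-\alpha/C)f_j+C\alpha^2$. Hence

$$f_j\le C\delta^2e^{-\alpha(j-j_0)/C}+C\alpha .$$

Up to time $k\wedge\tau$, the displacement from $\theta_{j_0}$ is a martingale of variance $O(\alpha^2k)$ plus a drift. The drift has expected total length at most

$$C\alpha\sum_j\sqrt{f_j}\le C\delta+C\alpha^{3/2}k .$$

So $\limsup_{\alpha\to0}\mathbb P(\tau\le k)\le C\delta/\rho$.

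Fix $S>0$ and put $m=k-\lceil S/\alpha\rceil$. Since $\rho$ and then $\delta$ can be taken arbitrarily small, $\theta_m\to\theta^*$ in probability. Moreover,

$$\limsup_{\alpha\to0}\mathbb P\big(\operatorname{dist}(\theta_m,Z)>u\sqrt\alpha\big)\le C/u^2, \tag{11}$$

with $C$ independent of $S$.

**The Gaussian limit.** Let $\bar\theta\in Z$ be a measurably chosen nearest point to $\theta_m$, and put $z_j=(\theta_j-\bar\theta)/\sqrt\alpha$. Doob's and Gronwall's inequalities give $\max_{m\le j\le k}|z_j|=O_{\mathbb P}(1)$.

On this range of indices, $\nabla F(\theta_j)=\sqrt\alpha\,(H+o_{\mathbb P}(1))z_j$ uniformly. Also, $\zeta_j-\nabla\ell(\theta^*;\xi_j)$ is a martingale difference of size $O(|\theta_j-\theta^*|)$. Using $P(\bar\theta)=P(\theta^*)$, we obtain

$$\frac{P(\theta_k)-P(\theta^*)}{\sqrt\alpha}=Je^{-SH}z_m-\sqrt\alpha\sum_{j=m}^{k-1}J(I-\alpha H)^{k-1-j}\nabla\ell(\theta^*;\xi_j)+o_{\mathbb P}(1).$$

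The summands are independent, centred and bounded. By Lindeberg's theorem, the second term tends to a Gaussian whose covariance is the integral defining $\Gamma$, truncated at $S$. By (11), the first term is negligible as $S\to\infty$. This proves the limit.

**The variance is nonzero.** Suppose $\Gamma=0$. Then $J\nabla\ell(\theta^*;\xi)=0$ almost surely.

With positive probability, no neuron is dropped. On this event, $\ell$ depends on $\theta$ only through $P$. So $\nabla\ell$ lies in the range of $J^\top$, and it must vanish.

Averaging over the data shows that $\theta^*$ is a critical point of $|M-P/(p_1\cdots p_L)|^2$. Varying the first term of $W_{L+1}$ in (7) gives $g_1(x^*)=p_1\cdots p_L$.

On the other hand,

$$x^*_{1l}\ge c_l/r\ge1/\lambda_l,\qquad\text{so}\qquad \frac{x^*_{1l}}{1+x^*_{1l}}\ge p_l .$$

If $d_l\ge2$, this inequality is strict, because either $r<d_l$ or $x^*_{1l}>x^*_{2l}$. This is a contradiction. ∎

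## 7. What remains open

The results concern linear activations and squared loss, and the dynamical results assume bounded data. For $L\ge2$, we bound the probability of convergence to the zero predictor only when $F(\theta_0)<F(0)$, and we do not prove that it is zero. Theorem 3 gives no iteration count. Theorem 4 does not describe times beyond $\alpha^{-3/2}$.
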